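# A proof of Nicola's slicing theorem from Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola proved that a Fourier restriction estimate for the sphere, paraboloid or hyperboloid in $\mathbb R^n$ implies the same estimate for the light cone in $\mathbb R^{n+1}$. In the scale-invariant case the conclusion holds on the whole cone. We give a short, self-contained proof that treats the three surfaces together. Its only analytic tools are the theorems of Plancherel and Tonelli.

## 1. The theorem

Let $n\ge2$, let $\hat f(\zeta)=\int f(z)e^{-2\pi i z\cdot\zeta}\,dz$, and let $p'$ be the exponent conjugate to $p$. The light cone and its invariant measure are
$$
\Gamma=\{(\xi,\tau)\in\mathbb R^n\times\mathbb R:\ \tau=|\xi|>0\},\qquad d\sigma=\frac{d\xi}{|\xi|}.
$$
Write $\omega=(\omega',\omega_n)\in\mathbb R^n$, and let $(S,\mu)$ be one of the following:

- the sphere $|\omega|=1$, with surface measure;
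- the paraboloid $\omega_n=\frac12|\omega'|^2$, with $d\mu=d\omega'$;
- the hyperboloid $\omega_n=\sqrt{1+|\omega'|^2}$, with $d\mu=d\omega'/\omega_n$.

**Theorem.** *Let $1\le p,q\le\infty$ satisfy*
$$
\frac{p'}{n+1}\ge\frac{q}{n-1},\qquad p'>\frac{2n}{n-1}. \tag{1}
$$
*Suppose that, for some nonempty, bounded, relatively open set $U\subset S$,*
$$
\|\hat h\|_{L^q(U,\mu)}\le A\|h\|_{L^p(\mathbb R^n)}\qquad\text{for all }h\in\mathcal S(\mathbb R^n). \tag{2}
$$
*Then the estimate*
$$
\|\hat f\|_{L^q(E,\sigma)}\le C\|f\|_{L^p(\mathbb R^{n+1})}\qquad\text{for all }f\in\mathcal S(\mathbb R^{n+1})
$$
*holds, with $C$ independent of $f$,*

*(a) for every bounded Borel set $E\subset\Gamma$;*

*(b) for $E=\Gamma$, if $\frac{p'}{n+1}=\frac q{n-1}$.*

This contains both parts of Nicola's theorem [N, Theorem 1.1 in the arXiv numbering], with the same exponents. Each of his six hypotheses is the restriction estimate on all of $S$ or on every compact subset of $S$, so each implies (2). The second result of [N], on flat surfaces in $\mathbb R^3$, is independent of this one and is not considered here.

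### Previous proofs

The simplest proof of the full theorem that I know is Nicola's. He slices the cone into dilates of $S$ and applies the dual of (2) on each slice. The difficulty is to reassemble all the slices without loss. For this he uses:

1. the Lorentz-space Hausdorff–Young inequality $\|\hat u\|_{p'}\lesssim\|u\|_{L^{p,p'}}$;
2. a lemma interchanging Lebesgue and Lorentz norms, proved from two theorems on real interpolation of vector-valued spaces;
3. the embeddings and Hölder's inequality for Lorentz spaces.

The argument is carried out separately for each of the three surfaces. Shao [S] and Hickman [Hi] use the same method for related problems. For the sphere and $q=2$, Gentil and Tabary [GT] work directly with the restriction estimate, and replace items 1–3 by Minkowski's integral inequality and the dual fractional Sobolev embedding.

A proof of the restriction conjecture for the paraboloid has recently been announced by OpenAI (see the account in [W]). That is a much deeper result, and it is not used here.

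### What is new

The contribution is the proof. We keep Nicola's slicing, in the direct form used in [GT], and replace items 1–3 by one lemma, proved from scratch in Section 2.

The inequality in the lemma is known. It follows from Pitt's and Minkowski's inequalities; see [DV] for the vector-valued theory. Step 2 of our proof is the classical truncation argument of Marcinkiewicz and Zygmund for Paley's inequality [Z, Ch. XII], [Hö].

The simplification is to run that argument with **a weight built from $f$ itself**. This reduces every exponent $q$ to an inequality between $p$-th powers, which can be integrated in the remaining variables. No norms have to be interchanged. We need no Lorentz spaces, interpolation theorems or Sobolev embeddings, and we do not use even the ordinary Hausdorff–Young inequality.

## 2. The lemma

For $f\in\mathcal S(\mathbb R^n\times\mathbb R)$ and $r>0$, put
$$
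F(x,r)=\int_{\mathbb R} f(x,t)e^{-2\pi itr}\,dt,\qquad \Phi(r)=r^{1/p'}\|F(\cdot,r)\|_{L^p(\mathbb R^n)}.
$$

**Lemma.** *If $1<p<2$ and $p\le s\le p'$, then*
$$
\Big(\int_0^\infty\Phi(r)^s\,\frac{dr}r\Big)^{1/s}\le C_p\|f\|_p,\qquad\text{where }\ C_p=2\Big(\frac{2p}{p-1}+\frac p{2-p}\Big)^{1/p}.
$$

*Proof.* All integrals in $r$ are over subsets of $(0,\infty)$. The left side is finite, because $\|F(\cdot,r)\|_p$ is bounded and rapidly decreasing. By homogeneity we may assume that it equals $1$.

**Step 1: the weight.** Define
$$
w(r)=\frac{\max\{1,\Phi(r)^s\}}{r}.
$$
If $w(r)<u$, then $r>1/u$ and $w(r)^2\le r^{-2}+u\,\Phi(r)^s/r$. Hence, for every $u>0$,
$$
\int_{\{w<u\}}w^2\,dr\le\int_{1/u}^\infty\frac{dr}{r^2}+u\int_0^\infty\Phi^s\,\frac{dr}r=2u. \tag{3}
$$

**Step 2: truncation.** Given $g\in\mathcal S(\mathbb R)$ and $\lambda>0$, write $g=g_1+g_2$ with $g_1=g\mathbf 1_{\{|g|>\lambda\}}$. We have $|\hat g|\le\|g_1\|_1+|\hat g_2|$. So wherever $|\hat g|>2\lambda w$, either $w<\|g_1\|_1/\lambda$ or $w<|\hat g_2|/\lambda$. Use (3) on the first set and Plancherel's theorem on the second:
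$$
\int_{\{|\hat g|>2\lambda w\}}w^2\,dr\le\frac2\lambda\int_{\{|g|>\lambda\}}|g|\,dt+\frac1{\lambda^2}\int_{\{|g|\le\lambda\}}|g|^2\,dt .
$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $1<p<2$, Tonelli's theorem gives
$$
\int_0^\infty\Big(\frac{|\hat g|}{2w}\Big)^pw^2\,dr\le\Big(\frac{2p}{p-1}+\frac p{2-p}\Big)\int_{\mathbb R}|g|^p\,dt. \tag{4}
$$

**Step 3: integration in $x$.** Apply (4) to $g=f(x,\cdot)$ and integrate over $x\in\mathbb R^n$. The weight does not depend on $x$, and $\int|F(x,r)|^p\,dx=r^{1-p}\Phi(r)^p$. Therefore
$$
\int_0^\infty\Phi^p\max\{1,\Phi^s\}^{2-p}\,\frac{dr}r\le C_p^p\|f\|_p^p .
$$
The function integrated against $dr/r$ is $\max\{\Phi^p,\Phi^{p+s(2-p)}\}$. The hypothesis $p\le s\le p'$ says exactly that $p\le s\le p+s(2-p)$, so this function is at least $\Phi^s$. Thus $1\le C_p^p\|f\|_p^p$, as required. ∎

## 3. Proof of the theorem

Suppose first that $p=1$. Then $|\hat f|\le\|f\|_1$ proves (a), since bounded subsets of $\Gamma$ have finite measure. It also proves (b), where $q=\infty$.

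Now let $p>1$. By (1),
$$
1<p<\frac{2n}{n+1}<2,\qquad q<p',\qquad \delta:=n-1-\frac{(n+1)q}{p'}\ge0 .
$$
Part (b) is the case $\delta=0$.

**The surface $S$ is a section of $\Gamma$.** Choose orthonormal coordinates $(\eta,r)\in\mathbb R^n\times\mathbb R$ with $\eta'=\xi'$ and with $\eta_n,r$ as follows.

| $S$ | $\eta_n$ | $r$ | equation of the cone |
|---|---|---|---|
| sphere | $\xi_n$ | $\tau$ | $\lvert\eta\rvert=r$ |
| paraboloid | $(\tau-\xi_n)/\sqrt2$ | $(\tau+\xi_n)/\sqrt2$ | $2r\eta_n=\lvert\eta'\rvert^2$ |
| hyperboloid | $\tau$ | $\xi_n$ | $\eta_n=\sqrt{r^2+\lvert\eta'\rvert^2}$ |

Orthogonal maps commute with the Fourier transform and preserve $L^p$ norms. We may therefore work in these coordinates, writing $(x,t)$ for the dual variables.

In each case $(\omega,r)\mapsto(r\omega,r)$ is a diffeomorphism from $S\times(0,\infty)$ onto $\Gamma\cap\{r>0\}$. The measures $\mu$ and $\sigma$ have smooth positive densities, and $\sigma$ is homogeneous of degree $n-1$ under dilations. Hence
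$$
d\sigma=J(\omega)\,r^{n-2}\,d\mu(\omega)\,dr \tag{5}
$$
for some continuous function $J$ on $S$. Since $U$ has compact closure in $S$, we have $J\le B$ on $U$ for some constant $B$.

The sector $\Gamma_U=\{(r\omega,r):\omega\in U,\ r>0\}$ is nonempty, open in $\Gamma$, and invariant under dilations. By compactness of the sphere $|\xi|=1$, finitely many images of $\Gamma_U$ under rotations of $\xi$ cover $\Gamma$. These rotations preserve $\sigma$ and map bounded sets to bounded sets. So it suffices to prove the estimate on $\Gamma_U\cap\{r<R\}$, for each finite $R$ in part (a) and for $R=\infty$ in part (b).

**Apply the hypothesis on each slice.** Assume $\|f\|_p=1$. The Schwartz function $h_r(x)=r^{-n}F(x/r,r)$ satisfies
$$
\hat h_r(\omega)=\hat f(r\omega,r),\qquad \|h_r\|_p=r^{-(n+1)/p'}\Phi(r). \tag{6}
$$
By (5), (2) and (6),
$$
\int_{\Gamma_U\cap\{r<R\}}|\hat f|^q\,d\sigma\le BA^q\int_0^R r^{\delta}\,\Phi(r)^q\,\frac{dr}r. \tag{7}
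$$

If $\delta=0$, then
$$
p<\frac{2n}{n+1}<\frac{n-1}{n+1}\,p'=q<p'.
$$
The lemma with $s=q$ bounds the integral on the right of (7) by $C_p^q$, even for $R=\infty$. This proves (b), and also (a) when $\delta=0$.

If $\delta>0$ and $R<\infty$, use $\Phi^q\le1+\Phi^{p'}$. The lemma with $s=p'$ bounds the same integral by $R^\delta(\delta^{-1}+C_p^{p'})$. This proves the rest of (a). ∎

**Remark.** The lemma and (6) use no geometry. Let $\mu$ be any Radon measure on $\mathbb R^n$ such that $\|\hat h\|_{L^q(\mu)}\le A\|h\|_p$ for all Schwartz $h$, where $1<p<2$ and $p\le q\le p'$. Then they give at once
$$
\Big(\int_0^\infty\!\!\int|\hat f(r\omega,r)|^q\,d\mu(\omega)\;r^{(n+1)q/p'}\,\frac{dr}r\Big)^{1/q}\le C_pA\,\|f\|_p .
$$
The explicit constant $C_p$ does not depend on $n$, $q$ or $\mu$. This also covers the passage from a convex hypersurface to its cone in the affine restriction estimates of [Hi].
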